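\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\numberwithin{equation}{section}

\begin{document}

\title[$\eps$-isometries without isometric embeddings]
{An elementary approach to $\eps$-isometries without isometric embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun and Zhang found separable Banach spaces $X$ and $Y$ such that $X$ admits
an $\eps$-isometry into $Y$ for every $\eps>0$, but no isometry. We prove
this in a few lines, with $X$ two-dimensional and $Y$ a strictly convex
renorming of $\ell_1$. We also give a direct proof for their own pair,
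$\ell_2$ and a snowflaked Lipschitz-free space, based on the parallelogram
law. Neither proof invokes Kalton's Schur theorem or the linearization
theorem of Godefroy and Kalton.
\end{abstract}

\keywords{$\eps$-isometries, strict convexity, Lipschitz-free spaces}
\subjclass{46B04, 46B20}

\maketitle

\section{Introduction}

Throughout, $X$ and $Y$ are real Banach spaces. Given $\eps\geq0$, an
\emph{$\eps$-isometry} is a map $f:X\to Y$ with
\[
 \big|\|f(x)-f(y)\|_Y-\|x-y\|_X\big|\leq\eps,\qquad x,y\in X.
\]
It is \emph{standard} when $f(0)=0$, and it is an \emph{isometry} when $\eps=0$.

\emph{From isometries to linear isometries.}\quad
A standard isometry is linear if it is onto (Mazur and Ulam \cite{ma}) or if
$Y$ is strictly convex (see Baker \cite{baker}). In general it need not be
linear, but Figiel \cite{figiel} proved that it has a contractive linear
left inverse on the closed span of its range. Godefroy and Kalton \cite{gode}
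deduced that a separable space which embeds isometrically into $Y$ also does
so linearly.

\emph{From $\eps$-isometries to isometries.}\quad
The study of $\eps$-isometries goes back to Hyers and Ulam \cite{hy}. By the
sharp theorem of Omladi\v{c} and \v{S}emrl \cite{om}, a standard surjective
$\eps$-isometry stays within $2\eps$ of a linear isometry. Without
surjectivity, Cheng and Zhou \cite{cheng} still obtained a linear isometric
copy of $X$ in $Y^{**}$, and they asked whether the bidual is needed.

\begin{problem}[{\cite[Problems 1 and 2]{cheng}}]
Suppose that $X$ admits an $\eps$-isometry into $Y$ for some $\eps>0$. Must
$X$ admit an isometry into $Y$? Must it admit a linear one when $X$ is
separable?
\end{problem}

Sun and Zhang \cite{sz} answered both questions in the negative. Their
theorem is the following statement with the pair (b). The pair (a) is added
here.

\begin{theorem}\label{thm:main}
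There exist separable real Banach spaces $X$ and $Y$ with the following two
properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $\eps>0$ there is a standard, injective, uniformly continuous
map $f_\eps:X\to Y$, with $1$-Lipschitz inverse on its range, such that
\begin{equation}\label{eq:eps}
 0\leq\|f_\eps(x)-f_\eps(y)\|_Y-\|x-y\|_X\leq\eps,\qquad x,y\in X.
\end{equation}
\item No map $g:X\to Y$, linear or not, is an isometry.
\end{enumerate}
Each of the following pairs has these properties:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X=(\mathbb R^2,\|\cdot\|_1)$, and $Y$ is $\ell_1$ with the equivalent
norm \eqref{eq:norm};
\item $X=\ell_2$ and $Y=\F_\omega(\ell_2)$, where
$\omega(t)=\max\{t,\sqrt t\}$.
\end{enumerate}
\end{theorem}

In \cite{sz}, assertion (ii) is deduced from two substantial results: the
Godefroy--Kalton theorem, and Kalton's theorem \cite[Theorem~4.6]{kalton} that
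$\F_\omega(\ell_2)$ has the Schur property. Our proof for (a), which by itself
establishes the existence statement, needs only the equality case of the
triangle inequality in an inner product space. We embed the plane
isometrically into $\ell_1$ with uniformly bounded coordinates. Adding a
weighted $\ell_2$-norm then changes distances by a bounded amount and makes
metric midpoints unique. Such renormings go back to Clarkson \cite{clarkson},
and their use to exclude isometric copies of finite subsets of $\ell_1$ is
well known; see, e.g., \cite{kilbane}. The embedding is a discrete form of the
familiar curve $s\mapsto\mathbf 1_{[0,s]}$ in $L_1$.

The remainder of the paper is needed only to recover the particular pair (b).
There the maps $f_\eps$ are those of \cite{sz}. For (ii) we borrow three
devices and prove what we need of each: averaging over a Hilbert cube, from
\cite{gode}; perturbing a locally flat function, from
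\cite[Theorem~4.6]{kalton} (see also \cite{petitjean}); and disjointly
supported Lipschitz extensions, from \cite[Lemma~4.5]{kalton} and
\cite[Proposition~3.3]{anpp}. The simplification is to combine them through
the parallelogram law, and to measure smallness relative to the distance from
the origin. This removes the need for Figiel's theorem, for Kalton's
decomposition of a free space into bounded pieces, and for the extraction of
$\ell_1$-sequences. The Schur property is neither used nor proved.

\section{Preliminaries}

This section concerns the pair (b) only. If $\theta:[0,\infty)\to[0,\infty)$
is nondecreasing, vanishes exactly at $0$, and $\theta(t)/t$ is nonincreasing,
then $\theta$ is subadditive, so $\theta(\|x-y\|_2)$ is a metric on $\ell_2$.
This applies to $\omega(t)$ and to $\min\{\omega(t),Kt,K\}$ for $K>0$. Put
\[
 \rho(x,y)=\omega(\|x-y\|_2),\qquad r(x)=\rho(x,0).
\]

Let $\Lip_0$ be the space of $\rho$-Lipschitz functions $h:\ell_2\to\mathbb R$
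vanishing at $0$, normed by the Lipschitz constant $\|h\|_{\Lip}$, and let $B$
be its closed unit ball. The \emph{Lipschitz-free space} $\F_\omega(\ell_2)$
is the closed span in $\Lip_0^*$ of the evaluations $\delta(x):h\mapsto h(x)$.
Testing against $\rho(\cdot,y)-r(y)$ shows that
$\|\delta(x)-\delta(y)\|=\rho(x,y)$. Hence $\F_\omega(\ell_2)$ is separable,
and $\varphi\mapsto\varphi\circ\delta$ identifies its dual isometrically with
$\Lip_0$.

Since finite combinations of evaluations are dense, we have the following fact.
\begin{enumerate}[label=$(*)$]
\item Given $\mu\in\F_\omega(\ell_2)$, $h\in\Lip_0$ and $L,\gamma>0$, there is
a finite set $A\subset\ell_2$ such that $|\langle h'-h,\mu\rangle|<\gamma$ for
every $h'\in LB$ which agrees with $h$ on $A$.
\end{enumerate}

\section{The counterexamples}

The lower bound in \eqref{eq:eps} already makes $f_\eps$ injective with
$1$-Lipschitz inverse. For (i) it therefore suffices to find a standard,
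uniformly continuous map satisfying \eqref{eq:eps}.

\begin{proof}[Proof of Theorem~\ref{thm:main} with the pair \textup{(a)}]
Let $Y$ be $\ell_1(\mathbb Z\times\{1,2\})$ with the norm
\begin{equation}\label{eq:norm}
 \|a\|_Y=\|a\|_1+\|a\|_w,\qquad
 \|a\|_w=\Big(\sum_{n,i}\frac{2^{-|n|}}{6}\,a_{n,i}^2\Big)^{1/2}.
\end{equation}
The weights add up to $1$, so $\|a\|_w\leq\|a\|_\infty\leq\|a\|_1$. Thus $Y$
is a separable Banach space. Define $F:X\to Y$ by
\[
 F(x)_{n,i}=\int_0^{x_i}\mathbf 1_{[n,n+1]}(s)\,ds .
\]
Let $a=F(x)-F(y)$ and $t=\|x-y\|_1$. Then $|a_{n,i}|$ is the length of the
part of $[n,n+1]$ lying between $x_i$ and $y_i$. Hence $\|a\|_1=t$ and
$\|a\|_w\leq\min\{1,t\}$. So $f_\eps(x)=\eps F(x/\eps)$ satisfies
\[
 t\leq\|f_\eps(x)-f_\eps(y)\|_Y\leq t+\min\{\eps,t\},
\]
which proves (i).

Suppose that $g:X\to Y$ is an isometry. For $m=(1,0)$ or $m=(0,1)$, the
vectors $a=g(m)-g(0,0)$ and $b=g(1,1)-g(m)$ satisfy $\|a\|_Y=\|b\|_Y=1$ and
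$\|a+b\|_Y=2$. This forces $\|a+b\|_w=\|a\|_w+\|b\|_w$. As $\|\cdot\|_w$ comes
from an inner product, $b$ is a positive multiple of $a$, and so $a=b$.
Therefore $g(1,0)$ and $g(0,1)$ both equal $\frac12(g(0,0)+g(1,1))$, a
contradiction.
\end{proof}

For the pair (b) we need two lemmas.

\begin{lemma}\label{lem:average}
If $g$ is an isometry of $\ell_2$ into a Banach space $Y$, then there are unit
vectors $\mu_1,\mu_2,\ldots\in Y$ such that
\begin{equation}\label{eq:bessel}
 \sum_n\langle\varphi,\mu_n\rangle^2\leq\|\varphi\|^2,\qquad\varphi\in Y^*.
\end{equation}
\end{lemma}

\begin{proof}
Let $(e_n)$ be the usual basis of $\ell_2$, and let $\xi=\sum_n\xi_ne_n$,
where the $\xi_n$ are independent and uniformly distributed on $[0,2^{-n}]$.
Put $u_n=\xi-\xi_ne_n$ and $v_n=u_n+2^{-n}e_n$. The map $G(x)=\E\,g(x+\xi)$ is
$1$-Lipschitz, and
\[
 G(x+te_n)=2^n\int_t^{t+2^{-n}}\E\,g(x+u_n+se_n)\,ds .
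\]
So $G$ has the continuous partial derivatives
$\partial_nG(x)=2^n\,\E[g(x+v_n)-g(x+u_n)]$. Set $\mu_n=\partial_nG(0)$. On
the span of $e_1,\dots,e_N$, the function $\varphi\circ G$ is $C^1$ and its
gradient has length at most $\|\varphi\|$. This gives \eqref{eq:bessel}, and
in particular $\|\mu_n\|\leq1$.

For the reverse inequality, note that $u_n\perp e_n$ and $\|u_n\|_2\leq1$.
Hence, for $t>0$,
\begin{align*}
 2t&=\|g(te_n)-g(-te_n)\|\\
 &\leq\E\|g(te_n)-g(v_n)\|+2^{-n}\|\mu_n\|+\E\|g(u_n)-g(-te_n)\|\\
 &\leq\sqrt{(t-2^{-n})^2+1}+2^{-n}\|\mu_n\|+\sqrt{t^2+1}.
\end{align*}
Letting $t\to\infty$ gives $\|\mu_n\|\geq1$.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $\mu\in\F_\omega(\ell_2)$ be a unit vector and $0<\tau<1$. There are
$p\in B$ and $0<\eta<1$ such that $\langle p,\mu\rangle>1-\tau$ and
\[
 \|p\pm\psi\|_{\Lip}\leq1+\tau
 \quad\text{whenever $\psi\in B$ and $|\psi|\leq\eta r$.}
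\]
\end{lemma}

\begin{proof}
Take $h\in B$ with $\langle h,\mu\rangle=1$, and a finite set $A\ni0$ given by
$(*)$ with $L=1$ and $\gamma=\tau$. For large $K$, the metric
\[
 \sigma(x,y)=\min\{\rho(x,y),K\|x-y\|_2,K\}
\]
agrees with $\rho$ on $A$. Put $p(x)=\min_{a\in A}\,(h(a)+\sigma(x,a))$. Then
$p=h$ on $A$ and $|p(x)-p(y)|\leq\sigma(x,y)$, so $p\in B$ and
$\langle p,\mu\rangle>1-\tau$. Moreover, $p$ is constant on $\{r>C\}$ for some
$C>0$.

Suppose that $|p(x)-p(y)|>\tau\rho(x,y)$. Then $\min\{r(x),r(y)\}\leq C$.
Also $\rho(x,y)>\tau/K$, because $\sigma\leq K\rho^2$. Therefore
\[
 r(x)+r(y)\leq2C+\rho(x,y)\leq(1+2CK/\tau)\,\rho(x,y).
\]
With $\eta=\tau/(1+2CK/\tau)$, the bound $|\psi|\leq\eta r$ now gives
$|\psi(x)-\psi(y)|\leq\tau\rho(x,y)$. So at every pair of distinct points, one
of $p$ and $\psi$ has slope at most $\tau$, and the other has slope at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} with the pair \textup{(b)}]
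As in \cite{sz}, put $f_\eps(x)=4\eps\,\delta(x/(4\eps))$. For $t=\|x-y\|_2$
we have
\[
 \|f_\eps(x)-f_\eps(y)\|_Y=\max\{t,2\sqrt{\eps t}\}\in[t,t+\eps],
\]
which proves (i).

Suppose that there is an isometry of $\ell_2$ into $Y$, and take $(\mu_n)$
from Lemma~\ref{lem:average}. By \eqref{eq:bessel}, this sequence is weakly
null and
\[
 T:\Lip_0\to\ell_2,\qquad Th=(\langle h,\mu_n\rangle)_n,
\]
has norm at most $1$. Apply Lemma~\ref{lem:flat} to $\mu_1$ with $\tau=1/400$.
Then $\|Tp\|_2>1-\tau$, so for $\psi$ as in that lemma the parallelogram law
gives $\|T\psi\|_2^2\leq(1+\tau)^2-(1-\tau)^2=4\tau$. That is,
\begin{equation}\label{eq:small}
 \|T\psi\|_2\leq\tfrac1{10}
 \quad\text{whenever $\psi\in B$ and $|\psi|\leq\eta r$.}
\end{equation}
Put $L=1+1/\eta$.

\emph{Claim.} For each finite set $A\ni0$ there are a finite set
$A'\supset A$ and a function $q\in LB$ such that $\|Tq\|_2>\frac1{10}$ and
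\begin{equation}\label{eq:support}
 q(x)\neq0\quad\Longrightarrow\quad\rho(x,A')<\eta r(x)<\rho(x,A).
\end{equation}

Some $\mu_n$ lies at distance more than $\frac25$ from the finite-dimensional
space $\operatorname{span}\delta(A)$. Otherwise compactness would give a
vector $\nu$ and a subsequence with $\limsup_j\|\mu_{n_j}-\nu\|\leq\frac25$.
Weak convergence to $0$ would then give $\|\nu\|\leq\frac25$, contradicting
$\|\mu_{n_j}\|=1$. Fix such an $n$. By the Hahn--Banach theorem, some element
of $B$ vanishes on $A$ and exceeds $\frac25$ at $\mu_n$. Passing to its
positive or negative part, we get $h\in B$ with
\[
 0\leq h\leq\rho(\cdot,A)\leq r,\qquad|\langle h,\mu_n\rangle|>\tfrac15 .
\]
Let $k=(h-\eta r)^+=h-\min\{h,\eta r\}$. Then $\|k\|_{\Lip}\leq2\leq L$, and
\eqref{eq:small} applied to $\min\{h,\eta r\}$ gives
$|\langle k,\mu_n\rangle|>\frac1{10}$. For a finite set $A'\supset A$, put
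\[
 q(x)=\max_{a\in A'}\,\big(k(a)-L\rho(x,a)\big)^+ .
\]
Then $0\leq q\leq k$, $q\in LB$, and $q=k$ on $A'$. By $(*)$ we can choose
$A'$ so that $|\langle q,\mu_n\rangle|>\frac1{10}$. If $q(x)>0$, then
$k(x)>0$, whence $\eta r(x)<h(x)\leq\rho(x,A)$. In addition, some $a\in A'$
satisfies
\[
 L\rho(x,a)<k(a)\leq r(a)\leq r(x)+\rho(x,a),
\]
whence $\rho(x,a)<\eta r(x)$. This proves the claim.

Starting from $A_0=\{0\}$, the claim yields finite sets
$A_0\subset A_1\subset\cdots$ and functions $q_1,q_2,\ldots$. Since
$\rho(x,A_j)$ is nonincreasing in $j$, \eqref{eq:support} shows that at most
one $q_j$ is nonzero at any point $x$. Hence
$\|\sum_{j\leq N}\pm q_j\|_{\Lip}\leq2L$ for all choices of signs. Averaging
over the signs and using the parallelogram law again, we obtain
\[
 \frac N{100}<\sum_{j\leq N}\|Tq_j\|_2^2
 =\operatorname*{Ave}_{\pm}\Big\|T\sum_{j\leq N}\pm q_j\Big\|_2^2\leq4L^2 .
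\]
This fails for large $N$, and (ii) follows.
\end{proof}

\begin{remark}
In both examples, $\eps$ is the least constant for which $f_\eps$ satisfies
\eqref{eq:eps}. In (a), take $x=-y=(s,s)$ and let $s\to\infty$; in (b), take
$\|x-y\|_2=\eps$. In (a) the maps $f_\eps$ are moreover bi-Lipschitz, and
already a four-point subset of $X$ fails to embed isometrically into $Y$.
Dimension two is the least possible, since $\mathbb R$ embeds isometrically
into every nonzero Banach space.
\end{remark}

\end{document}
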